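\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\cz}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle_{0}}
\newcommand{\co}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle_{1}}
\newcommand{\cg}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle_{g}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\gb}{\gamma_{\beta}}
\newcommand{\gub}{\gamma^{\beta}}
\newcommand{\gs}{\gamma_{\sigma}}
\newcommand{\gus}{\gamma^{\sigma}}
\newcommand{\qp}{\circ}
\newcommand{\Lie}{\mathcal{L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\title{A short proof of the genus-1 Virasoro constraint\\
in the quantum volume direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
X. Liu proved that, for every smooth projective variety, the quantum volume
element annihilates the function which measures the failure of the genus-1
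Virasoro constraints. We give a short proof of this theorem. It rests on
the observation that the trace of Getzler's equation is a formula for a Lie
derivative along the quantum volume element.
\end{abstract}

\section{Introduction}

The Virasoro conjecture of Eguchi, Hori, Xiong \cite{EHX} and S. Katz is a
system of differential equations for the Gromov-Witten potentials of a
smooth projective variety. Its genus-0 part is a theorem of Liu and Tian
\cite{LT}. When the quantum cohomology is semisimple, it was established in
genus 1 by Dubrovin and Zhang \cite{DZ2} and in all genera by Teleman
\cite{T}. For an arbitrary variety, Liu \cite{L1} showed that the genus-1
part amounts to the vanishing of one function $\Psi$ on the small phase
space. He then proved in \cite{L2} that $\Psi$ is constant along the
quantum volume element. Lin \cite{Lin} extended that computation to higher
quantum powers of the Euler vector field and obtained further vanishing
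results.

More recent work treats complete intersections \cite{GZZ, O}, and a
preprint of Liu and Wang \cite{LW} proposes a proof of the whole conjecture
by derived algebraic geometry, which its authors describe as not yet
independently verified. The purpose of this paper is to prove the theorem
of \cite{L2} by a short elementary argument that uses none of these
results.

We keep the setting of \cite{L2}. Let $M$ be a smooth projective variety of
complex dimension $d$. As there, formulas are written for
$H^{\rm odd}(M;\mathbb{C})=0$. Odd classes only introduce signs, as
explained in the remark at the end of the paper. Fix a basis
$\ga \in H^{p_\alpha,q_\alpha}(M)$ of $H^*(M;\mathbb{C})$ with
$\gamma_1=1$, and let $\gua$ be the dual basis for the intersection form
$\eta$. Repeated indices are summed. We view $\ga$ as the constant vector
field $\partial/\partial t^\alpha$ on $H^*(M;\mathbb{C})$, and write
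$\nabla$ for the flat connection with $\nabla\ga=0$. If $F_g$ is the
genus-$g$ primary Gromov-Witten potential, the symmetric tensor
$\nabla^k F_g$ is denoted by $\cg{v_1\cdots v_k}$. The {\it quantum
product} $u\qp v:=\cz{u\,v\,\gua}\,\ga$ is commutative and associative, and
$v^k$ denotes the $k$-th quantum power of $v$.

Put $b_\alpha:=p_\alpha-\frac12(d-1)$. The {\it Euler vector field} and the
{\it quantum volume element} are
\[
E:=c_1(M)+\sum_\alpha (1-p_\alpha)\,t^\alpha\ga ,
\qquad
\Delta:=\gua\qp\ga ,
\]
and the function mentioned above is
\[
\Psi:=\co{E^2}+\frac1{24}\cz{E\,E\,\gua\,\ga}
-\frac12\sum_\alpha\Big(b_\alpha(1-b_\alpha)-\frac{b_1+1}{6}\Big)\cz{\gua\,\ga}.
\]

\begin{thm}[Liu \cite{L2}]\label{thm:main}
For every smooth projective variety, $\Delta\Psi=0$.
\end{thm}

The inputs to the proof are associativity, quasi-homogeneity and Getzler's
equation \cite{Ge}. The idea of evaluating Getzler's equation on
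$(E,E,\gua,\ga)$ is Liu's. In \cite{L2} the field $E$ is inserted at the
start. Seven genus-1 terms are then expanded one by one, with the help of
formulas for $\nabla_{E^2}\Delta$ and $\nabla_\Delta E^2$, and the genus-0
terms are matched with those of $\Delta\Psi$ through a longer chain of
identities.

We avoid these expansions by regarding the first two terms of $\Psi$ as the
value at $(E,E)$ of a symmetric tensor $\Theta$. By associativity alone,
the trace of Getzler's equation collapses to a three-term identity for the
Lie derivative $\Lie_\Delta\Theta$ (Lemma~\ref{lem:trace}). The value of
each of the three terms at $E$ is found by counting weights
(Lemma~\ref{lem:Euler}), and the theorem follows at once.

\section{Weights for the Euler vector field}

We use the standard grading operator of a Frobenius manifold
(cf.\ \cite{DZ1}), defined by $\mu(\ga)=\mu_\alpha\ga$ with
$\mu_\alpha:=p_\alpha-\frac d2$. It acts on $\gua$ by $-\mu_\alpha$. The
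tensor $\gua\otimes\ga$ is symmetric, and
\begin{gather}
(v\qp\gua)\otimes\ga=\gua\otimes(v\qp\ga), \label{eqn:slide}\\
\gua\qp\mu(\ga)=\mu(\gua)\qp\ga=0. \label{eqn:skew}
\end{gather}
Indeed, both sides of \eqref{eqn:slide} are
$\cz{v\,\gua\,\gub}\,\ga\otimes\gb$. The two sums in \eqref{eqn:skew} are
equal by symmetry, and they are opposite because $\ga$ and $\gua$ have
opposite eigenvalues. Equivalent facts are used in \cite{L2}.

Define symmetric tensors $c$, $\theta$ and $\Theta$ by
\begin{gather*}
c(u,v,w):=\cz{u\,v\,w},\qquad \theta(u,v):=\co{\{u\qp v\}},\\
\Theta(u,v):=\theta(u,v)+\frac1{24}\cz{u\,v\,\gua\,\ga}
=\theta(u,v)+\frac1{24}\,\eta(\nabla_u\Delta,v),
\end{gather*}
and write
$|\nabla_v c|^2:=\cz{v\,\ga\,\gb\,\gs}\cz{v\,\gua\,\gub\,\gus}$.
Since $b_\alpha(1-b_\alpha)=\frac14-\mu_\alpha^2$ and
$b_1+1=\frac12(3-d)$, we have
\begin{equation}\label{eqn:Psi}
\Psi=\Theta(E,E)-\sum_\alpha\Big(\frac d{24}-\frac{\mu_\alpha^2}{2}\Big)\cz{\gua\,\ga}.
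\end{equation}

Say that a function $f$ has {\it weight} $k$ if $Ef=kf$. The
quasi-homogeneity equation, which comes from the divisor equation and the
dimension constraint, states that $EF_0-(3-d)F_0$ is a quadratic polynomial
and that $EF_1$ is constant. As $[E,\ga]=(\frac d2-1+\mu_\alpha)\ga$, it
follows that
\begin{equation}\label{eqn:weights}
\begin{aligned}
\cz{\ga\,\gb\,\gs}&\ \text{ has weight }\ \tfrac d2+\mu_\alpha+\mu_\beta+\mu_\sigma,\\
\co{\gs}&\ \text{ has weight }\ \tfrac d2-1+\mu_\sigma.
\end{aligned}
\end{equation}
Weights add in products, and raising an index $\alpha$ changes the sign of
$\mu_\alpha$. So a contracted pair of indices contributes nothing to the
weight.

\begin{lem}\label{lem:Euler}
We have
\begin{align}
(\Lie_\Delta\Theta)(E,E)
&=\Delta\big(\Theta(E,E)\big)+2(d-1)\,\theta(E,\Delta)
+\frac{d(d-1)}{24}\,\eta(\Delta,\Delta), \tag{a}\\
(\nabla_E\theta)(E\qp\gua,\ga)&=(d-1)\,\theta(E,\Delta), \tag{b}\\
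|\nabla_E c|^2&=\sum_\alpha\Big(\frac{d^2}4-3\mu_\alpha^2\Big)\cz{\Delta\,\gua\,\ga}. \tag{c}
\end{align}
\end{lem}
{\bf Proof}:
(a) The coefficient of $\gs$ in $\Delta$ has weight $\frac d2-\mu_\sigma$,
so $[E,\Delta]=(d-1)\Delta$. Hence
\[
(\Lie_\Delta\Theta)(E,E)=\Delta\big(\Theta(E,E)\big)+2(d-1)\,\Theta(E,\Delta).
\]
Since $\eta(\Delta,\Delta)$ has weight $d$, we have
$\eta(\nabla_E\Delta,\Delta)=\frac d2\,\eta(\Delta,\Delta)$, and (a)
follows from the definition of $\Theta$.

(b) The function $\theta(\ga,\gb)$ has weight $d-1+\mu_\alpha+\mu_\beta$,
that is,
\[
(\nabla_E\theta)(u,v)=(d-1)\,\theta(u,v)+\co{\{\mu(u)\qp v\}}+\co{\{u\qp\mu(v)\}}.
\]
Evaluate this on $(E\qp\gua)\otimes\ga=\gua\otimes(E\qp\ga)$. The last two
arguments become $\mu(\gua)\qp E\qp\ga$ and $E\qp\gua\qp\mu(\ga)$, which
vanish by \eqref{eqn:skew}.

(c) By \eqref{eqn:weights},
\begin{align*}
|\nabla_E c|^2
&=\sum_{\alpha,\beta,\sigma}\Big(\frac{d^2}4-(\mu_\alpha+\mu_\beta+\mu_\sigma)^2\Big)
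\cz{\ga\,\gb\,\gs}\cz{\gua\,\gub\,\gus}\\
&=\sum_{\alpha,\beta}\Big(\frac{d^2}4-3\mu_\alpha^2-6\mu_\alpha\mu_\beta\Big)\,
\eta(\gua\qp\ga,\,\gub\qp\gb).
\end{align*}
In the second step we expanded the square using the symmetry in
$\alpha,\beta,\sigma$, and then summed over $\sigma$ using associativity.
The terms with $\mu_\alpha\mu_\beta$ add up to zero by \eqref{eqn:skew}.
Summing the other terms over $\beta$ gives (c).
$\Box$

\section{Proof of the main theorem}

Put $A(u,v,w):=\cz{u\,v\,w\,\gua}\,\ga$. This symmetric tensor is the
derivative of the quantum product: $A(u,v,w)=\nabla_u(v\qp w)$ when $v$ and
$w$ are constant. In particular,
\begin{equation}\label{eqn:dtheta}
\nabla_u\Delta=A(u,\gua,\ga),\qquad
(\nabla_u\theta)(v,w)=\co{u\,\{v\qp w\}}+\co{A(u,v,w)}.
\end{equation}
We use Getzler's equation \cite{Ge} in the quartic form given in
\cite[Section 6]{DZ1}. It says that, for every vector field $v$,
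\begin{equation}\label{eqn:Ge}
\begin{aligned}
0={}&3\co{v^2\;v^2}-4\co{v^3\;v}\\
&+\co{\{2\,v\qp A(v,v,v)-A(v^2,v,v)\}}\\
&+\tfrac16\cz{v\,v\,v\,\gub}\cz{\gb\,v\,\gus\,\gs}
-\tfrac14\cz{v\,v\,\gub\,\gus}\cz{\gb\,\gs\,v\,v}
+\tfrac1{24}\cz{v\,v\,v\,v\,\Delta}.
\end{aligned}
\end{equation}
In the notation of \cite{L2}, the right hand side is
$\frac1{24}(G_0+G_1)(v,v,v,v)$.

\begin{lem}\label{lem:trace}
For every vector field $v$,
\[
(\Lie_\Delta\Theta)(v,v)=2\,(\nabla_v\theta)(v\qp\gua,\ga)+\frac16\,|\nabla_v c|^2.
\]
\end{lem}
{\bf Proof}:
Both sides are tensorial in $v$, so we may take $v$ constant. Polarize
\eqref{eqn:Ge} and take its trace. This means that we average each term
over the six ways of replacing two of the four copies of $v$ by $\gua$ and
$\ga$. We treat the three lines in turn.

The first line gives
\[
\co{v^2\;\Delta}+2\co{\{v\qp\gua\}\,\{v\qp\ga\}}
-2\co{\{v^2\qp\gua\}\,\ga}-2\co{\{v\qp\Delta\}\,v},
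\]
and the two middle terms cancel by \eqref{eqn:slide}.

The second line gives $\co{\{S+T-\frac16(P+4Q+R)\}}$, where
\begin{gather*}
P=A(v^2,\gua,\ga),\qquad Q=A(v,v\qp\gua,\ga),\qquad R=A(v,v,\Delta),\\
S=A(v,v,\gua)\qp\ga,\qquad T=v\qp\nabla_v\Delta.
\end{gather*}
The gradient of the identity $\eta(v^2,\Delta)=\eta(v\qp\gua,v\qp\ga)$ is
$P+R=2Q$. The derivative along $v$ of the identity
$(v\qp\gua)\qp\ga=v\qp\Delta$ is $Q+S=R+T$. So the second line gives
$\co{\{R+2T-2Q\}}$. By \eqref{eqn:dtheta}, the first two lines together
contribute
\begin{equation}\label{eqn:g1}
\Delta\big(\theta(v,v)\big)+2\,\theta(v,\nabla_v\Delta)
-2\,(\nabla_v\theta)(v\qp\gua,\ga).
\end{equation}

In the third line, the product
$\cz{v\,v\,\gua\,\gub}\cz{\ga\,\gb\,\gus\,\gs}$ arises with coefficient
$\frac16\cdot\frac36-\frac14\cdot\frac26=0$. The remaining terms are
\begin{equation}\label{eqn:g0}
\frac1{24}\,\Delta\cz{v\,v\,\gua\,\ga}
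+\frac1{12}\,\eta(\nabla_v\Delta,\nabla_v\Delta)-\frac16\,|\nabla_v c|^2.
\end{equation}
The sum of \eqref{eqn:g1} and \eqref{eqn:g0} is zero. Their first two terms
add up to $\Delta\big(\Theta(v,v)\big)+2\,\Theta(v,\nabla_v\Delta)$, which
is $(\Lie_\Delta\Theta)(v,v)$ because $\nabla_v\Delta=[v,\Delta]$.
$\Box$

\vspace{10pt}
\noindent
{\bf Proof of Theorem~\ref{thm:main}}:
Put $v=E$ in Lemma~\ref{lem:trace} and insert the three values from
Lemma~\ref{lem:Euler}. The term $2(d-1)\,\theta(E,\Delta)$ appears on both
sides. Since $\eta(\Delta,\Delta)=\cz{\Delta\,\gua\,\ga}$, what is left is
\[
\Delta\big(\Theta(E,E)\big)
=\sum_\alpha\Big(\frac d{24}-\frac{\mu_\alpha^2}2\Big)\cz{\Delta\,\gua\,\ga}.
\]
By \eqref{eqn:Psi}, this is the equation $\Delta\Psi=0$.
$\Box$

\vspace{10pt}
\noindent
{\bf Remark}:
If $M$ has odd cohomology, regard $H^*(M;\mathbb{C})$ as a superspace, let
$\gua\otimes\ga$ be the class of the diagonal, and take $v$ even. The
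tensors $\eta$, $\gua\otimes\ga$, $\mu$, $E$ and $\nabla^kF_g$ are all
even, and every step above consists of differentiating, permuting and
contracting them. The definition of $\Psi$ and the proof therefore carry
over when they are read with the Koszul sign rule.

\end{document}
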